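\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LPDL}{\mathsf{LocPastPDL}}
\newcommand{\EM}{\mathop{\mathsf{EM}}\nolimits}
\newcommand{\Last}{\mathsf{L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Proc}{\mathcal{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mv}{{\leftarrow}}
\newcommand{\p}[1]{\langle #1\rangle}

\title{A short proof that local past propositional dynamic logic\\
is expressively complete over Mazurkiewicz traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adsul, Gastin, Kulkarni and Weil proved that the regular languages of Mazurkiewicz traces are exactly those definable in $\LPDL$, a propositional dynamic logic in which every path runs backwards along a single process. Their proof starts from a completeness theorem for a richer logic, which can compare the latest events of different processes, and then eliminates these comparisons.

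We give a direct proof that needs neither step. It is an induction on the alphabet. A trace is cut into layers, thin enough to be handled by the induction hypothesis and thick enough for their numbers to be definable modulo~$3$. One process then multiplies the values of the layers in a finite monoid. The argument uses only classical facts about regular word languages, so it also yields a short proof of Zielonka's theorem.
\end{abstract}

\section{Introduction}

A Mazurkiewicz trace \cite{Maz} records a run of finitely many processes, which synchronize on shared actions, as a partial order of events. The regular trace languages are the properties of such runs that a finite automaton can check on any interleaving \cite{Book}. By Zielonka's theorem \cite{Zie}, the processes can also check these properties themselves, each with a finite memory.

The logic $\LPDL$ is a version of propositional dynamic logic \cite{FL} suited to this setting. Its paths move backwards along one process, and a formula changes process only by nesting. A sentence inspects the last event of each process. Adsul, Gastin, Kulkarni and Weil \cite{AGKW} proved that these sentences define all regular trace languages. They deduced Zielonka's theorem in a strong form, in which the distributed automaton is a cascade of devices that each run on one process.

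Their proof, the only one we know of, has two stages. The first is a theorem of Adsul, Gastin, Sarkar and Weil \cite{AGSW}: the logic is expressively complete once it is given constants that compare the most recent events of the processes. This is the information maintained by the gossip automaton of Mukund and Sohoni \cite{MS}. The second stage removes the constants. Recent events are addressed by deterministic paths, the order between addressed events is reduced to equality, and equality is reduced to a family of separating formulas. These are built by modular counting, on top of a further induction that detects when two events address the same target.

We prove the same theorem without ever deciding which of two processes has the more recent information. The task is to define the value of a trace in a finite monoid, and we proceed by induction on the alphabet, in two steps.
\begin{enumerate}
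\item Suppose that a trace contains no causal chain spelling a given word $v$. Then it is a product of at most $|v|$ factors, each missing a letter, and the induction hypothesis applies to each factor.
\item In an arbitrary trace we mark some occurrences of one letter, and we let the \emph{layer} of an event be the number of marks in its past. The marks are frequent enough for every layer to fall under the first step. They are also so far apart that information sent along a fixed route is never more than one layer old. Three colours then suffice to tell the layers apart, and at the $k$-th mark the value of layer $k-2$ can be read off.
\end{enumerate}
Gossip is unnecessary because we only collect what a process knew when it \emph{left} a layer. That information never changes afterwards, so any sufficiently recent report of it is correct.

Several ingredients have precedents. Our routes are a reduced form of the deterministic paths of \cite{AGKW}, and Lemma~\ref{lem:routes}(2) is the analogue of their result that boundedly long paths reach the latest event of a process. Counting arrivals along a path modulo a constant also appears in their separating formulas. The closest construction in spirit is that of B\'erard, Monmege, Srivathsan and Sur \cite{BMSS}. For \emph{fair} languages, they replace gossip by a modular count of the steps of the Foata normal form, using the fact that all processes agree on all but the last few steps. Our marks create a similar situation without any fairness assumption, at the price of layers of unbounded size. Induction over subalphabets was used by Baudru and Morin \cite{BM} to build nondeterministic asynchronous automata. Together with relativization of formulas, it was used by Diekert and Gastin \cite{DG} for local temporal logic. Colouring events according to the cuts they follow is familiar from snapshot algorithms \cite{Mat}. No result from these papers is used in our proof.

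Section~\ref{sec:logic} recalls traces and the logic. Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:app} records the consequences for asynchronous automata, and Section~\ref{sec:conc} says what the method does not give.

\section{Local Past Propositional Dynamic Logic}\label{sec:logic}

\subsection{Basic notions about traces}

We fix a finite set $\Proc$ of processes and finite non-empty alphabets $\Sigma_i$ ($i\in\Proc$), with union $\Sigma$. Two letters are \emph{dependent} if they lie in a common $\Sigma_i$. A \emph{trace} is a finite labelled poset $t=(E,\le,\lambda)$, with $\lambda\colon E\to\Sigma$, such that events with dependent labels are comparable, and the labels of an event and of an immediate successor are dependent.

An \emph{$a$-event} is an event labelled by the letter $a$. An \emph{$i$-event} is an event labelled in $\Sigma_i$. The $i$-events are totally ordered, and $\Last_i(t)$ denotes the last one, if there is any. The words ``below'' and ``above'' refer to the non-strict order. For $A\subseteq\Sigma$, we write $\Tr(A)$ for the set of traces with all labels in $A$.

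A \emph{linearization} of $t$ is the word read along a linear extension of $\le$. The linearizations of a trace form one class under exchanges of adjacent non-dependent letters. A trace language $L$ is \emph{regular} if the linearizations of its members form a regular word language (see \cite{Book} for the equivalent definitions). The syntactic morphism $\eta\colon\Sigma^*\to M$ of that word language then takes a single value $\eta(t)$ on the linearizations of a trace $t$. The monoid $M$ is finite, and $\eta(t)$ determines whether $t\in L$.

\subsection{Syntax and Semantics of $\LPDL$}

Sentences $\Phi$, event formulas $\varphi$ and path formulas $\pi$ are generated as follows, with $a\in\Sigma$ and $i\in\Proc$:
\begin{align*}
\Phi &::= \EM_i\varphi \mid \Phi\vee\Phi \mid \neg\Phi,\\
\varphi &::= a \mid \varphi\vee\varphi \mid \neg\varphi \mid \p{\pi}\varphi,\\
\pi &::= \mv_i \mid \varphi? \mid \pi+\pi \mid \pi\cdot\pi \mid \pi^*.
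\end{align*}
In $\LPDL$ every path formula must be \emph{local}: all the moves $\mv_i$ that occur in it outside tests concern the same process $i$.

A path formula denotes a binary relation on events. The move $\mv_i$ leads from an $i$-event to the preceding $i$-event, and the test $\varphi?$ stays at an event that satisfies $\varphi$. The operations $+$, $\cdot$ and $^*$ are union, composition and reflexive transitive closure. The formula $a$ holds at the $a$-events, and $\p{\pi}\varphi$ holds at $e$ if $\pi$ leads from $e$ to an event satisfying $\varphi$. Finally, $t\models\EM_i\varphi$ if $\Last_i(t)$ exists and satisfies $\varphi$. We use $\wedge$, $\top$ and $\bot$ as abbreviations.

\section{Expressive Completeness of $\LPDL$}\label{sec:main}

This section proves the following theorem of \cite{AGKW}.

\begin{theorem}\label{thm:main}
The trace languages defined by $\LPDL$ sentences are exactly the regular ones.
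\end{theorem}

Fix a morphism $\eta\colon\Sigma^*\to M$ to a finite monoid that is constant on the linearizations of each trace. A function $F$ from traces to a finite set is \emph{definable on} a class $\C$ of traces if, for each value $m$, some sentence holds in $t\in\C$ exactly when $F(t)=m$.

For a word $v=b_1\cdots b_r$, a \emph{$v$-chain} is a sequence of events $x_1\le\cdots\le x_r$ with $\lambda(x_j)=b_j$ for all $j$. Let $\Tr(A,v)$ be the set of traces in $\Tr(A)$ that contain no $v$-chain. The two steps of the induction are as follows.

\begin{proposition}\label{prop:bounded}
If $\eta$ is definable on $\Tr(A\setminus\{a\})$ for every $a\in A$, then it is definable on $\Tr(A,v)$ for every $v\in A^+$.
\end{proposition}

\begin{proposition}\label{prop:general}
Let $|A|\ge2$. If $\eta$ is definable on $\Tr(A,v)$ for every $v\in A^+$, then it is definable on $\Tr(A)$.
\end{proposition}

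\begin{proof}[Proof of Theorem~\ref{thm:main}]
On a linearization, the relation $\mv_i$ is first-order definable, and transitive closure is expressible in monadic second-order logic. So the linearizations of the models of a sentence form an MSO-definable word language, which is regular by B\"uchi's theorem \cite{Buc}.

For the converse it suffices to show that $\eta$ is definable on $\Tr(A)$ for every non-empty $A\subseteq\Sigma$. If $|A|=1$, all events lie on one process, and $\eta(t)$ is the product of the elements $\eta(\lambda(e))$ along that process. It is definable by Lemma~\ref{lem:local} below. If $|A|\ge2$, apply the induction hypothesis to the sets $A\setminus\{a\}$, and then Propositions~\ref{prop:bounded} and~\ref{prop:general}.
\end{proof}

From now on a non-empty $A\subseteq\Sigma$ is fixed. All traces belong to $\Tr(A)$, and ``definable'' means definable on $\Tr(A)$ unless another class is named.

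\subsection{Definable Labellings and their Properties}

A \emph{labelling} $f$ gives each event of each trace a value in a fixed finite set. It is \emph{definable} if each condition $f=m$ is expressed by an event formula. Any function of finitely many definable labellings is a definable labelling, and likewise for definable functions of traces. In particular we may argue by cases on a definable value. A labelling evaluated at an event that does not exist takes a special value $\#$.

\begin{lemma}\label{lem:local}
Let $f$ be a definable labelling, $\psi$ an event formula and $i$ a process. The following are definable, the first two being given the value $\#$ outside process $i$.
\begin{enumerate}
\item The labelling that maps an $i$-event $e$ to $f(x)$, where $x$ is the last $i$-event below $e$ that satisfies $\psi$.
\item If $f$ takes values in a finite monoid, the labelling that maps an $i$-event $e$ to $f(x_1)\cdots f(x_r)$, where $x_1<\cdots<x_r=e$ are the $i$-events below $e$.
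\item The function $t\mapsto f(\Last_i(t))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) use $\p{((\neg\psi)?\cdot\mv_i)^*\cdot\psi?}(f=m)$, and for (3) use $\EM_i(f=m)$.

For (2), consider the words $m_1\cdots m_q$ over the monoid, viewed as an alphabet, such that the product $m_q\cdots m_1$ equals $m$. By Kleene's theorem they are described by a regular expression. Replace each letter $m'$ in it by $\mv_i\cdot(f=m')?$, the empty word by $\top?$ and the empty set by $\bot?$. This gives a local path formula $\pi_m$. At the $i$-event $e$, the formula $\p{\pi_m}\neg\p{\mv_i}\top$ says that $f(x_1)\cdots f(x_{r-1})=m$. It remains to multiply by $f(e)$.
\end{proof}

To pass from one process to another we follow dependent letters. A \emph{walk} is a word in $A^+$ whose consecutive letters are distinct and dependent. A \emph{route} is a walk with no repeated letter, so there are finitely many routes. If a route $u$ ends with $\lambda(e)$, we let $u(e)$ be the last event that begins a $u$-chain lying below $e$. The candidates all carry the same letter, so $u(e)$ exists as soon as there is such a chain.

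\begin{lemma}\label{lem:routes}
\begin{enumerate}
\item If $f$ is a definable labelling and $u$ is a route, then $e\mapsto f(u(e))$ is definable.
\item If $x\le e$, then $x\le u(e)$ for some route $u$ from $\lambda(x)$ to $\lambda(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u=b_1\cdots b_r$ and $\lambda(e)=b_r$. Put $e_r=e$ and, for $j<r$, let $e_j$ be the last $b_j$-event below $e_{j+1}$. If $x_1\le\cdots\le x_r$ is a $u$-chain below $e$, then by descending induction $e_j$ exists and $x_j\le e_j$. Conversely, if all the $e_j$ exist, they form such a chain. Hence $u(e)=e_1$. As $b_j$ and $b_{j+1}$ share a process, each step from $e_{j+1}$ to $e_j$ is an instance of Lemma~\ref{lem:local}(1).

(2) Consider the sequences $x\le x_1\le\cdots\le x_r\le e$ such that $\lambda(x_1)=\lambda(x)$, $\lambda(x_r)=\lambda(e)$, and consecutive labels are dependent. A sequence of immediate successors from $x$ to $e$ is one of them. In a shortest one the labels are distinct, for if $\lambda(x_j)=\lambda(x_k)$ with $j<k$ we could delete $x_{j+1},\dots,x_k$. So the labels spell a route $u$, and $x\le x_1\le u(e)$.
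\end{proof}

\subsection{Evaluating a Layer}

A \emph{layering} of a trace $t$ is a map $\ell\colon E\to\mathbb N$ such that $x\le y$ implies $\ell(x)\le\ell(y)$. The \emph{layer} $t_k$ is the restriction of $t$ to $\ell^{-1}(k)$. This set is convex, so $t_k$ is a trace, possibly empty. Listing the layers in order gives a linearization of $t$, so
\[
\eta(t)=\eta(t_0)\,\eta(t_1)\,\eta(t_2)\cdots .
\]
A labelling $c$ \emph{tracks} $\ell$ if any two consecutive events of a process have the same value under $c$ exactly when they lie in the same layer.

The next lemma says that the value of a layer can be recovered from labels left by the processes at their last events in that layer.

\begin{lemma}\label{lem:layer}
Let $\eta$ be definable on a class $\C$, and let $c$ be a definable labelling. There are a definable labelling $\tau$ and a map $G$ with the following property. Whenever $c$ tracks a layering of $t$ and the layer $t_k$ belongs to $\C$,
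\[
\eta(t_k)=G\Bigl(\bigl(\tau(\Last_i(t_k))\bigr)_{i\in\Proc}\Bigr),
\]
where $\tau$ is evaluated in the whole trace $t$.
\end{lemma}

\begin{proof}
The sentences defining $\eta$ on $\C$ are Boolean combinations of sentences $\EM_i\varphi$, with $\varphi$ in a finite set $H$. Obtain $\varphi'$ from $\varphi$ by replacing every move $\mv_i$, at every depth, by
\[
\sum_{\gamma}\,(c=\gamma)?\cdot\mv_i\cdot(c=\gamma)?,
\]
where $\gamma$ ranges over the values of $c$. Locality is preserved. The $i$-events of a layer are consecutive on process $i$, and $c$ tracks the layering. So from an event of $t_k$, the new path formula behaves in $t$ exactly as $\mv_i$ does in $t_k$. By structural induction, $t,e\models\varphi'$ if and only if $t_k,e\models\varphi$, for all events $e$ of $t_k$.

Let $\tau(e)=\{\varphi\in H\mid t,e\models\varphi'\}$. The values $\tau(\Last_i(t_k))$ determine which sentences $\EM_i\varphi$ with $\varphi\in H$ hold in $t_k$, and these determine $\eta(t_k)$.
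\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
We use induction on the length of the word. For a single letter $a$ we have $\Tr(A,a)=\Tr(A\setminus\{a\})$. Now let $t\in\Tr(A,av)$ with $v\in A^+$. Put $\ell(e)=1$ if $e$ is above some $a$-event, and $\ell(e)=0$ otherwise. By Lemma~\ref{lem:routes}(2), $\ell(e)=1$ if and only if $u(e)$ exists for some route $u$ starting with $a$. So this layering is itself a definable labelling, and it tracks itself.

The layer $t_0$ has no $a$-event. The layer $t_1$ has no $v$-chain, since such a chain would extend downwards to an $av$-chain of $t$. We may therefore apply Lemma~\ref{lem:layer} to $t_0$ with the class $\Tr(A\setminus\{a\})$, and to $t_1$ with the class $\Tr(A,v)$. In both cases $\Last_i(t_k)$ is the last $i$-event of $t$ that satisfies $\ell=k$, so its label is a definable function of $t$ by Lemma~\ref{lem:local}(1) and~(3). Hence $\eta(t)=\eta(t_0)\eta(t_1)$ is definable on $\Tr(A,av)$.
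\end{proof}

\begin{example}
Let $\Sigma_1=\{a,b\}$ and $\Sigma_2=\{b,d\}$, and let $t$ be the trace with linearization $dadbd$. The first two $d$-events are concurrent with the $a$-event, so the proof above splits $t$ into $t_0=dd$ and $t_1=abd$. The last $d$-event finds the $a$-event through the route $abd$. Process~2 leaves $t_0$ at its second event, and process~1 does not occur in $t_0$.
\end{example}

\subsection{Cutting an Arbitrary Trace into Layers}

We turn to Proposition~\ref{prop:general}, so $|A|\ge2$. If two letters $a,b\in A$ are joined by no walk, then no trace has an $ab$-chain. In that case $\Tr(A)=\Tr(A,ab)$ and there is nothing to prove. We assume from now on that any two letters are joined by a walk. The layers come from the following statement, proved in Section~\ref{sec:marks}.

\begin{proposition}\label{prop:marks}
Let $wa$ be a walk, with $a\in A$ and $w$ possibly empty. There are a word $v\in A^+$ and an event formula $\sigma$ such that, in every trace, the set $S$ of events satisfying $\sigma$ consists of $a$-events and has the following properties.
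\begin{enumerate}
\item[\textup{(S1)}] Strictly between any two events of $S$ there is a $w$-chain.
\item[\textup{(S2)}] For every $v$-chain $x_1\le\cdots\le x_r$, some $s\in S$ satisfies $x_1<s\le x_r$.
\end{enumerate}
\end{proposition}

By linking the finitely many routes one after another, choose a walk $wa$ such that every route is a factor of $w$. Take $v$ and $\sigma$ from Proposition~\ref{prop:marks}, and fix a process $p$ with $a\in\Sigma_p$.

In a trace $t$, let $s_1<\cdots<s_n$ be the events of $S$, which we call \emph{marks}. Let $\ell(e)$ be the number of marks below $e$. This is a layering, with layers $t_0,\dots,t_n$, and we let $t_{-1}$ be the empty trace. By (S2), all these layers belong to $\Tr(A,v)$. By (S1),
\begin{equation}\label{eq:full}
\text{for $1\le k<n$ and every route $u$, the layer $t_k$ contains a $u$-chain below $s_{k+1}$.}
\end{equation}
Processes with no letter in $A$ have no events, and we ignore them. Since single letters are routes, every other process occurs in each of $t_1,\dots,t_{n-1}$.

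\subsubsection{Colouring the layers}

The \emph{colour} of an event $e$ is $c(e)=\ell(e)\bmod 3$. In the next lemma and its proof, $\ell(u(e))$ is read as $0$ when $u(e)$ does not exist.

\begin{lemma}\label{lem:colour}
\begin{enumerate}
\item If $u$ is a route ending with $\lambda(e)$, then $\ell(u(e))\in\{\ell(e)-1,\ell(e)\}$.
\item The labelling $c$ is definable and tracks $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $k=\ell(e)$. Clearly $\ell(u(e))\le k$, which suffices if $k\le1$. If $k\ge2$, then by \eqref{eq:full} the layer $t_{k-1}$ contains a $u$-chain below $s_k\le e$. So $u(e)$ exists and is above an event of $t_{k-1}$.

(2) All marks are $p$-events, so Lemma~\ref{lem:local}(2), applied in $\mathbb Z/3\mathbb Z$, defines $c$ on $p$-events. For an arbitrary event $e$ with $\ell(e)=k$, let
\[
D(e)=\{\ell(u(e))\mid u\text{ is a route from }a\text{ to }\lambda(e)\}.
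\]
This set contains $k$. For $k\ge1$, apply Lemma~\ref{lem:routes}(2) to $s_k\le e$; for $k=0$, any route from $a$ to $\lambda(e)$ will do. By (1), $D(e)$ is therefore $\{k\}$ or $\{k-1,k\}$, and in either case its image modulo $3$ determines $k$ modulo $3$. That image is definable by Lemma~\ref{lem:routes}(1), because the events $u(e)$ are $p$-events.

Finally, no process skips any of the layers $t_1,\dots,t_{n-1}$. So the layer numbers of two consecutive events of a process differ by at most one, and $c$ tracks $\ell$.
\end{proof}

\subsubsection{Multiplying the layers}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Take $\tau$ and $G$ from Lemma~\ref{lem:layer}, for the labelling $c$ and the class $\Tr(A,v)$. To obtain $\eta(t_k)$ it is enough to read $\tau$ at the events $\Last_i(t_k)$. We locate them by the following observation, valid for $-1\le k<n$.
\begin{quote}
$(\ast)$\quad Among the $i$-events with $\ell\le k+2$, the last one of colour $k\bmod3$ is $\Last_i(t_k)$. If there is none, then $\Last_i(t_k)$ does not exist.
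\end{quote}
Indeed, neither $t_{k+1}$ nor $t_{k+2}$ has this colour. If $k\ge1$, then $t_k$ contains an $i$-event, and if $k\le0$, there is no earlier layer.

\emph{The value $\eta(t_{k-2})$ is definable at the mark $s_k$.} For each process $i$, fix a route $u_i$ from a letter of $\Sigma_i$ to $a$. If $k\ge2$, then by Lemma~\ref{lem:colour}(1) the $i$-event $u_i(s_k)$ exists and lies in $t_{k-1}$ or $t_k$. It is thus above all the $i$-events of $t_{k-2}$. By $(\ast)$, $\Last_i(t_{k-2})$ is the last $i$-event below $u_i(s_k)$ of colour $c(s_k)-2$, if there is one, and does not exist otherwise. This also holds for $k=1$, since $t_{-1}$ is empty and no event below $s_1$ has colour $2$. By Lemmas~\ref{lem:local}(1) and~\ref{lem:routes}(1), we can read $\tau$ at these events from $s_k$ and apply $G$. So the labelling
\[
g(s_k)=\eta(t_{k-2})\quad(1\le k\le n),\qquad g(e)=1_M\quad(e\notin S)
\]
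is definable. By Lemma~\ref{lem:local}(2) and~(3) on process $p$, the product $g(s_1)\cdots g(s_n)$ is a definable function of $t$.

\emph{The values $\eta(t_{n-1})$ and $\eta(t_n)$ are definable functions of $t$.} The residue of $n$ modulo $3$ is the colour of $\Last_p(t)$, or $0$ if this event does not exist. By $(\ast)$, $\Last_i(t_{n-1})$ is the last $i$-event of $t$ of colour $n-1$. The event $\Last_i(t)$, if it exists, lies in $t_{n-1}$ or $t_n$. So $\Last_i(t_n)$ is $\Last_i(t)$ if the latter has colour $n$, and does not exist otherwise. By Lemma~\ref{lem:local}(1) and~(3), sentences can read $\tau$ at all these events, and we apply $G$ again.

We conclude with the identity
\[
\eta(t)=g(s_1)\cdots g(s_n)\cdot\eta(t_{n-1})\cdot\eta(t_n),
\]
which holds for every $n\ge0$.
\end{proof}

\subsubsection{Construction of the marks}\label{sec:marks}

We pass the marks along the walk, one letter at a time, and discard every other mark at each step.

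\begin{proof}[Proof of Proposition~\ref{prop:marks}]
We use induction on $|w|$. If $w$ is empty, let $S$ be the set of all $a$-events, and let $v=ba$ for any letter $b\in A\setminus\{a\}$.

Suppose that $\sigma$, $S$ and $v$ are suitable for the walk $wa$. Consider a walk $wab$, and a process $i$ with $a,b\in\Sigma_i$. Let $T$ be the set of events that are the first $b$-event above some event of $S$. It is defined by the formula
\[
b\wedge\p{\mv_i\cdot((\neg b)?\cdot\mv_i)^*}\sigma .
\]
Let $S'$ consist of the second, fourth, sixth, \dots\ events of $T$. It is definable by Lemma~\ref{lem:local}(2), applied in $\mathbb Z/2\mathbb Z$. We show that $S'$ and $v'=vbvb$ are suitable for $wab$.

(S1) Let $y<y'$ be in $T$, where $y'$ is the first $b$-event above $x\in S$. The events $x$ and $y$ are distinct and comparable, and $x<y$ would contradict the choice of $y'$. So $y<x<y'$: strictly between two events of $T$ there is an event of $S$. Now any two events $s<s'$ of $S'$ have some $y\in T$ strictly between them. Hence
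\[
s<x<y<x'<s'\qquad\text{for some }x,x'\in S.
\]
A $w$-chain between $x$ and $x'$, followed by $x'$, is a $wa$-chain strictly between $s$ and $s'$.

(S2) Consider a $vb$-chain with first event $x$ and last event $z$. By (S2) for $S$, some $s\in S$ satisfies $x<s\le z$. As $z$ is a $b$-event, the first $b$-event $y$ above $s$ exists. It belongs to $T$ and satisfies $x<y\le z$. Apply this to both halves of a $vbvb$-chain. We find two distinct events of $T$, hence two consecutive ones, strictly above the first event of the chain and below its last event. One of the two belongs to $S'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Applications}\label{sec:app}

An \emph{asynchronous automaton} gives each process a finite set of states. Each letter deterministically updates the joint state of the processes that share it, and acceptance depends on the final tuple of states. A \emph{local cascade product of localized automata} \cite{AGSW,AGKW} is an asynchronous automaton built in stages. Each stage keeps a state on one process only. At every event it reads the letter and the outputs of the earlier stages, and it produces an output of its own.

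Sentences translate into such products as in \cite{AGSW,AGKW}, with one stage per subformula. Let us recall why. Suppose that the moves of $\pi$ are on process $i$, and that earlier stages output the truth values of $\varphi$ and of the tests of $\pi$. At an $i$-event, the truth of $\p{\pi}\varphi$ is a regular property of the sequence of these outputs along process $i$ so far, and process $i$ can check it with a deterministic finite automaton. At any other event, it depends only on the current outputs. For $\EM_i\varphi$, process $i$ stores the latest truth value of $\varphi$.

Since Section~\ref{sec:main} makes no use of asynchronous automata, we obtain an independent proof of Zielonka's theorem \cite{Zie}, in the stronger form found in \cite{AGKW}.

\begin{corollary}
Each regular trace language is the language of an asynchronous automaton, which can be chosen to be a local cascade product of localized automata.
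\end{corollary}

The distributed Krohn--Rhodes theorem of \cite{AGKW} follows as it does there, by applying the classical theorem \cite{KR} to each stage.

\section{Conclusion}\label{sec:conc}

The expressive completeness of $\LPDL$ follows from an induction on the alphabet in which only two kinds of information are exchanged: layer numbers modulo $3$, and the labels with which processes leave a layer.

The argument concerns sentences. It does not reprove the additional result of \cite{AGKW} that comparisons between recent events are expressible by \emph{event} formulas, which is what gives their cascade form of the gossip automaton. We have also made no attempt to keep the formulas small. Finally, we count modulo $2$ and $3$ even when $M$ is aperiodic. It would be interesting to know whether marks and colours can be defined without counting, as this bears on the question, raised in \cite{AGKW}, of finding a fragment of $\LPDL$ that matches first-order logic.

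\end{document}
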